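\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\par\bigskip}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\title{An exactly solvable model for the formation of vegetated dunes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{ABSTRACT}

A variant of the Nishimori--Tanaka model of vegetated dunes is introduced, and its phase diagram in sand supply and wind force is derived with proofs. We obtain in closed form the threshold for dune formation, the critical wind force $\theta_c$ for transverse dunes, and the limiting width and length of elongate parabolic dunes. The logarithm of the supply needed for a transverse dune diverges like $(\theta-\theta_c)^{-1/2}$. When plants do not recover during the passage of the sand, the final deposit is independent of the flux law. The nose of a large dune is then asymptotically a true parabola, whose curvature depends only on the lateral scatter of the sand.

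\head{INTRODUCTION}

Sand driven over vegetated ground may be trapped at once, may advance as a parabolic dune with two trailing arms, or may gather into a transverse ridge. Field studies have related these outcomes to the wind, the supply of sand and the plant cover \cite{Hack,Py}, and Hack \cite{Hack} arranged them in a diagram. Nishimori and Tanaka \cite{NT} reproduced such a diagram qualitatively with a lattice simulation, and richer cellular models followed \cite{BN,YB}.

The best known quantitative description is due to Dur\'an and Herrmann \cite{DH}. They introduced the fixation index, the ratio of an erosion rate to the growth rate of plants. Their simulations show that barchans turn into parabolic dunes below an index of about $0.5$, with a final length inversely proportional to the distance from this threshold. The threshold picture has been tested in the field \cite{Re} and developed into a slice-by-slice account of the transformation \cite{BH}, and steady shapes across the transition have been examined \cite{Al}. To our knowledge, the phase boundaries and the outline of a parabolic dune have not been derived analytically in any coupled model of sand and plants.

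Here we give such a derivation. The model keeps the plant rule, the hard ground and the two control parameters of \cite{NT}, and simplifies the transport of sand. We first explain the model and reduce it to a recursion in the downwind direction. We then state and prove the results, and finally discuss their meaning and their limits. No simulation is used.

\head{MODEL}

The ground is divided into rows $n=1,2,\dots$, each of length $\ell$ along the wind, with a continuous lateral coordinate $y$. There are two fields: i) the thickness $h(n,y,t)\ge0$ of sand above a hard ground, initially $0$, and ii) the plant cover $c(n,y,t)$, measured as a height and initially $c_{max}$. Row $0$ carries point sources at $y=0,\pm2W,\pm4W,\dots$, each of which releases a total amount $V$ (a volume $\ell V$). The case $W=\infty$ is a single source.

The damage to plants by erosion and deposition is modelled as in \cite{Ca,NT,DH}. The transport differs from those models, since a lateral scatter of the moving sand replaces creep and avalanches.

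\medskip\noindent
I. The plant cover obeys
\begin{equation}
\partial_t c=g-|\partial_t h|
\end{equation}
and is confined to $[0,c_{max}]$. Here $g\ge0$ is the growth rate. This is the rule of \cite{NT} with unit slope, written in continuous time. Sand can leave a site only where $c<c_{cr}$, with $0<c_{cr}<c_{max}$. This is the sharp limit of their suppression factor. We put $\delta=c_{max}-c_{cr}$.

\medskip\noindent
II. Sand leaves a site at a rate $q(n,y,t)\ge0$ and lands in the next row:
\begin{equation}
\partial_t h(n,\cdot)=Kq(n-1,\cdot)-q(n,\cdot),\qquad
Kf(y)=\frac1{2b}\int e^{-|y-z|/b}f(z)\,dz .
\end{equation}
Let $u_n(y)=\int_0^\infty q(n,y,t)\,dt$ be the total outflow, with $u_0$ the array of point sources. The total inflow is $I_n=Ku_{n-1}$, and the final deposit is $I_n-u_n$.

\medskip\noindent
III. For the rate $q$ we use Bagnold's law \cite{Ba} that a dune moves as a unit, at a speed inversely proportional to its height. Time is divided into stages. In stage $1$ the sources are emptied at a constant rate. In stage $n\ge2$, each site of row $n-1$ that has $c<c_{cr}$ at the start of the stage is emptied at a constant rate, and no other site emits. Stage $n$ lasts $\tau_n=I_n(0)/r$, so that the crest of row $n$ rises at the rate $r$. The wind force is measured by
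$$\theta=r/g,$$
the analogue of the fixation index of \cite{DH}.

\medskip
From now on $y$ is measured in units of $b$, heights in units of $\delta$, and $V$ in units of $b\delta$.

\lead{Proposition.} {\it Under rules I--III,
\begin{equation}\label{rec}
I_n=Ku_{n-1},\qquad u_n=I_n\,\one\{I_n>H_n\},\qquad H_n=1+I_n(0)/\theta .
\end{equation}
If rule III is replaced by any other flux law and any wind history, the outflow is bounded above by the solution of (\ref{rec}) with $\theta=\infty$. It equals that solution if $g=0$ and every site with $c<c_{cr}$ is eventually emptied.}

\lead{Proof.} In stage $n$ a site of row $n$ rises at the rate $I_n/\tau_n$. It ends with $c<c_{cr}$ exactly when $I_n-g\tau_n>1$, that is, when $I_n>H_n$. Since $K$ is an average and $I_n$ is largest at $y=0$ (see below), $\tau_{n+1}\le\tau_n$. Such a site is therefore lowered in the next stage at a rate $I_n/\tau_{n+1}>g$, and its plants do not recover before it is empty. This gives (\ref{rec}).

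Under any flux law, a site that has not yet emitted has lost at most as much cover as it has received sand. Hence $u_n\le I_n\one\{I_n>1\}$. The right side is nondecreasing in $I_n$, so the bound follows by induction. If $g=0$, a site with $I_n>1$ falls below $c_{cr}$ for good, and then $u_n=I_n$. $\square$

\medskip
The idea that the total outflow does not depend on the order of events comes from abelian sandpiles \cite{Dh}.

By symmetry we work on $0\le y\le W$, where
\begin{equation}\label{G}
Kf(y)=\int_0^W G(y,z)f(z)\,dz,\qquad
G(y,z)=\frac{\cosh\min(y,z)\,\cosh(W-\max(y,z))}{\sinh W}.
\end{equation}
For $W=\infty$, read $\cosh(W-y)/\sinh W$ as $e^{-y}$ and $\tanh(W-y)$ as $1$. The function $I=Kf$ solves $I-I''=f$ with zero slope at both ends, and $|I'|\le I$ when $f\ge0$. The first inflow is $I_1=\frac V2\cosh(W-y)/\sinh W$. Differentiating the equation and using the maximum principle shows by induction that every nonzero $I_n$ is strictly decreasing on $[0,W]$.

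Thus the sand passes through an interval $|y|<s_n$, which is left swept to the hard ground. Row $n$ is called \emph{open} if $s_n>0$. When $0<s_n<W$, the sand left behind forms two arms with crests of height $H_n$ at $y=\pm s_n$. Put $m_n=\int_0^Wu_n\,dy$, so that $m_0=V/2$. By $|I'|\le I$, the cross-section of one arm satisfies
\begin{equation}\label{loss}
\lambda_n=m_{n-1}-m_n=\int_{s_n}^WI_n\,dy\ \ge\ H_n\big(1-e^{-(W-s_n)}\big).
\end{equation}

There is \emph{no dune} if row $1$ is not open. The dune is \emph{parabolic}, of length $L\ge1$, if row $L$ is the last open row. Its arms then join in row $L+1$. The dune is \emph{transverse} if $I_n(W)>H_n$ for some $n$. In that case $I_{n+1}(W)\ge I_n(W)>H_n\ge H_{n+1}$, so an unbroken ridge migrates forever without loss.

\head{RESULTS}

The control parameters are i) the sand supply $V$ and ii) the wind force $\theta$. For $\theta>1$ define
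$$S(\theta)=\sqrt{\theta^2-1}\,\arccos(1/\theta),$$
which increases from $0$ to $\infty$. Let $\theta_c$ be the unique solution of
\begin{equation}\label{crit}
W=\sqrt{S(S+1)}+\operatorname{arsinh}\sqrt S,\qquad S=S(\theta_c),
\end{equation}
with $\theta_c=\infty$ when $W=\infty$.

\lead{Theorem 1 (phase diagram).} {\it

\noindent i) There is no dune if and only if $\theta\le1$ or $V\le V_0=2\tanh W/(1-1/\theta)$.

\noindent ii) For $\theta_c<\theta\le\infty$ there is a finite $V_c(\theta)>V_0$, nonincreasing in $\theta$, such that the dune is transverse for $V>V_c$ and parabolic for $V_0<V<V_c$. As $\theta\downarrow\theta_c$,
\begin{equation}\label{sing}
C^{-1}(\theta-\theta_c)^{-1/2}\le\ln V_c\le C(\theta-\theta_c)^{-1/2},
\end{equation}
where $C$ depends only on $W$.

\noindent iii) For finite $\theta$ with $1<\theta\le\theta_c$, every $V>V_0$ gives a parabolic dune. Let $s$ be the smallest root of
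\begin{equation}\label{width}
s\tanh(W-s)=S(\theta),
\end{equation}
and let $k=\arccos(1/\theta)/s$. Then $s_n\le s$ for all $n$, and $s_n\to s$ when both $n$ and $L-n$ tend to infinity. Moreover
\begin{equation}\label{len}
\lim_{V\to\infty}\frac{L}{\ln V}=\frac1{\ln(1+k^2)} .
\end{equation}

\noindent Throughout the parabolic phase, $L$ is nondecreasing in $V$ and in $\theta$.}

\medskip
Part iii) describes elongate parabolic dunes. At large supply the arms are parallel except near the two ends, and their separation does not depend on the supply.

The next result concerns $\theta=\infty$. By the Proposition, it holds for every flux law that eventually empties the bare sites, provided that the plants do not regrow. Let $\eta_0=1.848\ldots$ be the positive root of
\begin{equation}\label{eta}
\eta\int_0^\eta e^{z^2/4}dz=2e^{\eta^2/4}.
\end{equation}
Equivalently, $\eta_0/2$ is the point where Dawson's integral is largest.

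\lead{Theorem 2 (length and nose).} {\it Let $\theta=\infty$, $W=\infty$ and $V>2$. Then
\begin{equation}\label{L}
V/2-1-2\eta_0\sqrt{V/2+1}\ \le\ L\ \le\ V/2 ,
\end{equation}
and $s_n\le\eta_0\sqrt{m_n+1}$ in every row. As $L-n\to\infty$ with $(L-n)/L\to0$,
\begin{equation}\label{par}
\frac{s_n^2}{L-n}\longrightarrow\eta_0^2=3.416\ldots
\end{equation}}

\lead{Corollary.} {\it As $W\to\infty$, $\ 2/\eta_0^2-o(1)\le V_c(\infty)/W^2\le2+o(1)$.}

\medskip
In the proofs, $\kappa$ and $C$ denote small and large positive constants, which may change from line to line.

\lead{Ordering of profiles.}
The map (\ref{rec}) does not preserve the pointwise order for finite $\theta$, because a higher crest moves more slowly and gives the plants more time. We use instead the likelihood-ratio order from the theory of total positivity \cite{Ka}. For nonnegative profiles write $f\preceq\tilde f$ if
$$f(y')\tilde f(y)\le f(y)\tilde f(y')\qquad\text{whenever }0\le y<y'\le W .$$
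This says that $\tilde f$ is the flatter of the two. The point source precedes every profile. For positive profiles the condition is $w[f]\ge w[\tilde f]$, where $w[f]=-f'/f$.

Let $T_af=f\,\one\{f>af(0)\}$ be the cut at level $a$. Then (\ref{rec}) reads $u_n=T_{a_n}I_n$, with $a_n=1/\theta+1/I_n(0)$.

\lead{Lemma 1.} {\it (a) $K$ preserves $\preceq$.

\noindent(b) If $f\preceq\tilde f$ are positive and decreasing and $a\ge\tilde a$, then $T_af\preceq T_{\tilde a}\tilde f$, and the support of $T_af$ lies in that of $T_{\tilde a}\tilde f$.

\noindent(c) Let two orbits start from supplies $V,\tilde V$ and be cut at levels $a_j\ge\tilde a_j$ for $j<n$. Then $I_n\preceq\tilde I_n$ and $I_n/V\le\tilde I_n/\tilde V$.}

\lead{Proof.} By (\ref{G}), the ratio $G(y',z)/G(y,z)$ is nondecreasing in $z$ when $y<y'$. Hence both brackets are nonnegative in
\begin{multline*}
Kf(y)K\tilde f(y')-Kf(y')K\tilde f(y)\\
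=\iint_{z<z'}\big[G(y,z)G(y',z')-G(y,z')G(y',z)\big]\big[f(z)\tilde f(z')-f(z')\tilde f(z)\big]dz\,dz',
\end{multline*}
which proves (a). In (b) we have $f/f(0)\le\tilde f/\tilde f(0)$, so the supports are nested. The ratio $\tilde f/f$ is nondecreasing on the smaller support, which gives the order. Part (c) follows from (a) and (b) by induction. $\square$

\lead{Profiles of constant width.}
For $0<t<W$ let $k=k(t)\in(0,\pi/2t)$ solve $k\tan kt=\tanh(W-t)$. Put $\alpha(t)=\cos kt$ and
$$\varphi_t(y)=\begin{cases}\cos ky,&y\le t,\\ \alpha(t)\cosh(W-y)/\cosh(W-t),&y\ge t,\end{cases}
\qquad \psi_t=\varphi_t\one_{[0,t)} .$$
The slopes match at $y=t$, so
\begin{equation}\label{eig}
K\psi_t=\varphi_t/(1+k^2).
\end{equation}
The function $k(t)$ is smooth and decreasing, and it tends to $\infty$ as $t\to0$. Also
\begin{equation}\label{w}
w[\varphi_t]=\min\{k\tan ky,\ \tanh(W-y)\},
\end{equation}
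where the first entry is $+\infty$ for $ky\ge\pi/2$. Hence $\varphi_t\preceq\varphi_{t'}$ exactly when $t\le t'$.

The equation $\alpha(t)=1/\theta$ is the same as $t\tanh(W-t)=S(\theta)$. For finite $W$, the logarithm of the left side has a negative second derivative. So $\alpha$ decreases from $1$ to a nondegenerate minimum $a_c$ at a point $t_c$, and then returns to $1$. Written as $W=t+\operatorname{artanh}(S/t)$, the equation is solvable exactly when $W$ is at least the minimum of this right side. The minimum is attained at $t^2=S(S+1)$ and equals the right side of (\ref{crit}). Therefore $a_c=1/\theta_c$. For $W=\infty$, $\alpha$ decreases from $1$ to $a_c=0$.

For a fixed level $a\in(0,1)$, define the \emph{reference orbit} by $v_0=u_0$, $J_n=Kv_{n-1}$ and $v_n=T_aJ_n$. Let $\sigma_n$ be the half-width of $v_n$. Neither $\sigma_n$ nor $J_n/V$ depends on $V$.

\lead{Lemma 2.} {\it (a) Let $a\ge a_c$, and let $s$ be the smallest root of $\alpha(s)=a$. Then $\sigma_n\le s$, $\sigma_n\to s$, and $J_{n+1}(0)/J_n(0)\to1/(1+k(s)^2)$.

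\noindent(b) Let $a=a_c-\varepsilon$ with $\varepsilon>0$. Then $J_N(W)>aJ_N(0)$ for some $N\le C\varepsilon^{-1/2}$. For small $\varepsilon$, $\sigma_n\le(t_c+W)/2$ for all $n\le\kappa\varepsilon^{-1/2}$. The constants depend only on $W$.}

\lead{Proof.} We enclose $J_n$ between two of the profiles $\varphi_t$.

\emph{Upper profile.} We have $J_1\preceq\varphi_t$ for every $t$, because $v_0\preceq\psi_t$. Suppose that $J_n\preceq\varphi_t$ and that $\varphi_t(t')=a$ for some $t'\in[t,W)$. Then $v_n\preceq\varphi_t\one_{[0,t')}\preceq\psi_{t'}$. Hence $\sigma_n\le t'$, and $J_{n+1}\preceq\varphi_{t'}$ by (\ref{eig}).

In case (a) take $t=t'=s$. This gives $J_n\preceq\varphi_s$ and $\sigma_n\le s$ for all $n$. In case (b) start from $t=t_c$. The slope of $\varphi_t$ is bounded away from zero near $y=t_c$. So while $t\le t_c+\sqrt\varepsilon$ we have $t'-t\le C(\alpha(t)-a)\le C\varepsilon$. It takes at least $\kappa\varepsilon^{-1/2}$ steps to leave this range, which is the second claim of (b).

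\emph{Lower profile.} Fix a compact interval $[t_0,t_1]\subset(0,W)$. We claim that for some $\kappa>0$, whenever $t\in[t_0,t_1]$ and $\alpha(t)>a$,
\begin{equation}\label{step}
\varphi_t\preceq J_n\quad\Longrightarrow\quad\varphi_{t'}\preceq J_{n+1},\qquad t'=t+\kappa(\alpha(t)-a).
\end{equation}
Put $\Delta=\kappa_0(\alpha(t)-a)$. Choose $\kappa_0\le1/2$ so small that $t+2\Delta$ stays away from $W$ and $k(t)(t+\Delta)$ stays away from $\pi/2$. Since $|\varphi_t'|\le1$, we have $\varphi_t>a$ on $[0,t+2\Delta)$. Therefore $f+\xi\preceq v_n$, where
$$f=\varphi_t\one_{[0,t+\Delta)},\qquad\xi=\varphi_t\one_{[t+\Delta,\,t+2\Delta)} .$$
From $\psi_t\preceq f$ we get $w[Kf]\le w[\varphi_t]$. On $[0,t+\Delta]$ the function $K\xi$ is a multiple of $\cosh y$, hence increasing, and $K\xi\ge\kappa_1\Delta$. Also $K(f+\xi)\le1$. So on this interval
$$w[J_{n+1}]\le w[K(f+\xi)]\le\frac{Kf}{K(f+\xi)}\,w[Kf]\le(1-\kappa_1\Delta)\,k\tan ky .$$
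Take $t'=t+\kappa_2\Delta$ with $\kappa_2\le1$. Since $k(t)$ is smooth, $w[\varphi_{t'}]\ge(1-C\kappa_2\Delta)\,k\tan ky$ on $[0,t']$. For small $\kappa_2$ this gives $w[J_{n+1}]\le w[\varphi_{t'}]$ on $[0,t']$. Beyond $t'$ we have $w[\varphi_{t'}]=\tanh(W-y)=w[J_1]\ge w[J_{n+1}]$, because $v_0\preceq v_n$. This proves (\ref{step}).

To start the iteration, note that $J_2'(0)=0$ and $J_2''$ is bounded, so $w[J_2]\le\min\{Cy,\tanh(W-y)\}$. By (\ref{w}), $\varphi_{t_0}\preceq J_2$ as soon as $k(t_0)^2\ge C$. By Lemma 1, the $t_0$ found for the level $a_c$ serves for all lower levels.

In case (a) take $t_0<t_1=s$. The iterates of (\ref{step}) increase, and they cannot pass $s$ because $J_n\preceq\varphi_s$. So they converge to $s$. Hence $J_n/J_n(0)\to\varphi_s$ uniformly on bounded sets, and the remaining claims follow from (\ref{eig}).

In case (b) choose $t_1$ so that $\varphi_{t_1}(W)>a_c$. This is possible since $\varphi_t(W)\to1$ as $t\to W$. On $[t_0,t_1]$ each step of (\ref{step}) is at least $\kappa(\varepsilon+(t-t_c)^2)$. The zone $|t-t_c|\le\sqrt\varepsilon$ is crossed in $O(\varepsilon^{-1/2})$ steps. The zone $2^j\sqrt\varepsilon\le|t-t_c|\le2^{j+1}\sqrt\varepsilon$ is crossed in $O(1+2^{-j}\varepsilon^{-1/2})$ steps, and there are $O(1+|\ln\varepsilon|)$ such zones. So $t_1$ is passed at some $N\le C\varepsilon^{-1/2}$, and then $J_N(W)/J_N(0)\ge\varphi_{t_1}(W)>a$. $\square$

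\lead{Proof of Theorem 1.}
Part i) is the condition $I_1(0)\le H_1$, with $I_1(0)=\frac V2\coth W$.

By Lemma 1(c) and induction, raising $V$ or $\theta$ lowers every level $a_n$. So open rows stay open and transverse dunes stay transverse. This gives the monotonicity of $L$, and that of $V_c$ once $V_c$ is shown to exist.

\emph{Part ii).} Put $\varepsilon=1/\theta_c-1/\theta$. We first show that a large supply gives a transverse dune. Let $a=a_c-\varepsilon/2$, and take $N\le C\varepsilon^{-1/2}$ from Lemma 2(b). We have $a_n\le a$ as long as $I_n(0)\ge2/\varepsilon$. By $|I'|\le I$, such a row is open at least up to $y=\min(W,\ln\theta_c)$, and so $I_{n+1}(0)\ge\kappa I_n(0)$. If $V\ge4\varepsilon^{-1}\kappa^{-N}$, it follows that $a_n\le a$ for all $n\le N$. Then Lemma 1(c) gives
$$I_N(W)/I_N(0)\ge J_N(W)/J_N(0)>a\ge a_N,$$
and the dune is transverse.

Since each nonzero $I_n$ is strictly decreasing, $s_n$ and $I_{n+1}$ depend continuously on $V$. So the set of transverse $V$ is open. The set of $V$ for which some $u_n$ vanishes is also open, because $m_n<\tanh W$ implies $I_{n+1}(0)<1$. These two sets are disjoint nonempty intervals, so some $V$ belongs to neither. We show that it is unique.

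For such a $V$, we have $I_n(W)\le H_n<I_n(0)$ for all $n$, and $\lambda_n\to0$ because $\sum\lambda_n\le V/2$. From $1/\sinh W\le G\le\coth W$, the oscillation $\operatorname{osc}I_n=I_n(0)-I_n(W)$ satisfies
$$\operatorname{osc}I_{n+1}\le(1-W/\sinh W)\operatorname{osc}I_n+\lambda_n\coth W .$$
It therefore tends to zero, which forces $I_n(0)\to1/(1-1/\theta)$. Two supplies $V<\tilde V$ cannot share this limit, since $I_n/V\le\tilde I_n/\tilde V$. The unique value is $V_c$. It exceeds $V_0$, which lies in the second open set.

The bound $V_c\le4\varepsilon^{-1}\kappa^{-N}$ is the upper half of (\ref{sing}). For the lower half, compare with the reference orbit of level $1/\theta<a_n$. By Lemma 2(b), $s_n\le(t_c+W)/2$ for $n\le\kappa\varepsilon^{-1/2}$. In these rows (\ref{loss}) gives $\lambda_n\ge\kappa I_n(0)\ge\kappa m_n/W$, so $m_n$ falls by a fixed factor in each row. If $\ln V$ is less than a small multiple of $\varepsilon^{-1/2}$, then $m_n$ drops below $\tanh W$ within these rows, and $V<V_c$.

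\emph{Part iii).} Comparison with the reference orbit of level $1/\theta$ gives $s_n\le s$ and
$$I_n(0)\le J_n(0)=V(1+k^2)^{-n+o(n)} .$$
An open row needs $I_n(0)>1$. So $L$ is finite, and the upper half of (\ref{len}) holds.

Now fix $a\in(1/\theta,1)$, and let $J_n,\sigma_n,s_a,k_a$ refer to this level. Let $N$ be the number of rows with $I_n(0)\ge1/(a-1/\theta)$. Since $I_n(0)$ is nonincreasing, these are the first $N$ rows, and $a_n\le a$ in them. Hence $N\le L$, $s_n\ge\sigma_n$ for $n\le N$, and
$$J_{N+1}(0)\le I_{N+1}(0)<1/(a-1/\theta).$$
By Lemma 2(a), $\liminf N/\ln V\ge1/\ln(1+k_a^2)$ and $\sigma_n\to s_a$. Further, $m_{N+1}\le s/(a-1/\theta)$, and by (\ref{loss}) each later open row removes at least $1-e^{-(W-s)}$. So $L-N$ is bounded independently of $V$, and $n\le N$ whenever $L-n$ is large. As $a\downarrow1/\theta$ we have $s_a\to s$ and $k_a\to k$. This proves (\ref{len}) and $s_n\to s$. $\square$

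\lead{Proof of Theorem 2.}
Here $H_n=1$ and $W=\infty$. By (\ref{loss}) each open row removes at least $1$ from $m_n$, so $L$ is finite. We set $s_0=s_{L+1}=0$.

\emph{Step 1: the cross-section of an arm.} For a unit mass at $z$, the amount landing beyond $y=s$ equals the density landing at $s$, plus $1-e^{-(z-s)}$ if $z>s$. Hence
$$\lambda_n=I_n(s_n)+e_n,\qquad e_n=\int_{s_n}^\infty u_{n-1}(z)\big(1-e^{-(z-s_n)}\big)dz .$$
Here $I_n(s_n)=1$ for $n\le L$, and $I_{L+1}(0)\le1$. Since $u_{n-1}$ is nonincreasing, for $z>s_n$ the part of it on $[s_n,z]$ alone gives
$$1\ge I_n(s_n)\ge\tfrac12u_{n-1}(z)\big(1-e^{-(z-s_n)}\big).$$
Therefore $0\le e_n\le2\max(s_{n-1}-s_n,0)$.

\emph{Step 2: the dune first widens and then narrows.} Call $f$ \emph{rising} if $f\le0$ on $[0,z)$ and $f\ge0$ on $(z,\infty)$ for some $z\in[0,\infty]$. Its negative and positive parts then satisfy $f_-\preceq f_+$, so $Kf$ is rising by Lemma 1(a). The difference $u_1-u_0$ is rising, and $I\mapsto I\one\{I>1\}$ is nondecreasing. By induction, every $u_{n+1}-u_n$ is rising.

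If $s_{n+1}<s_n$, this difference is negative just below $s_n$ and zero beyond it. So $u_{n+1}\le u_n$ everywhere, and this inequality passes to all later rows. Thus $s_n$ is first nondecreasing and then nonincreasing. Summing Step 1 over the rows after $n$ gives
\begin{equation}\label{mass}
L-n\le m_n\le L-n+1+2\max_{j\ge n}s_j .
\end{equation}

\emph{Step 3: the similarity profile.} The function $2e^{\eta^2/4}-\eta\int_0^\eta e^{z^2/4}dz$ is decreasing, and it is negative at $\eta=2$. So $\eta_0$ is unique and $\eta_0<2$. On $[0,\eta_0]$ put
$$p(\eta)=\int_0^\eta e^{z^2/4}dz\Big/\int_0^{\eta_0}e^{z^2/4}dz,\qquad
\Theta''=-p,\quad\Theta(0)=\Theta'(\eta_0)=0 .$$
Then $p''=\eta p'/2$, and $p'(\eta_0)=\eta_0/2$ by (\ref{eta}). The function $\Theta-\eta\Theta'/2-p$ has zero second derivative, vanishes at $0$, and has zero slope at $\eta_0$. Hence
\begin{equation}\label{Th}
\Theta-\eta\Theta'/2=p,\qquad\Theta(\eta_0)=1 .
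\end{equation}
Extend $\Theta$ and $p$ by $1$ for $\eta>\eta_0$, and as odd functions. Then (\ref{Th}) holds everywhere. The function $\Theta$ is $C^1$, concave for $\eta\ge0$, and strictly increasing on $[0,\eta_0]$.

We need two more facts for $\eta>0$. First, concavity gives $\eta\Theta'\le\Theta$, so $\Theta\le2p$. Second, $p/\eta^2$ is nonincreasing. Indeed, on $[0,\eta_0]$ the function $2p-\eta p'$ starts at $0$, has derivative $p'(1-\eta^2/2)$, and ends at $2-\eta_0^2/2>0$. So it is nonnegative.

The derivative $\Theta'$ is the known similarity profile of a free boundary problem for flames \cite{HH,CV}. Those results concern a differential equation, so we treat the recursion directly. As in mass-transport comparisons for particle systems \cite{CD}, we use the integrated profile $U_n(y)=\int_0^yu_n$. It is odd and satisfies
\begin{equation}\label{obs}
U_n=\min(KU_{n-1},\,m_n)\qquad(y>0).
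\end{equation}
The operator $K$ preserves inequalities on $y>0$ between odd functions, because $e^{-|y-z|}\ge e^{-(y+z)}$ for $y,z>0$. Also $Z=K(Z-Z'')$ for bounded $C^1$ functions $Z$ with bounded $Z''$. Below, primes on $X$ and $Y$ are derivatives in $y$, and all inequalities are for $y>0$.

\emph{Step 4: upper bound on the width.} Fix $1\le n\le L$, and put
$$\gamma^2=1+1/m_n,\qquad X(m)=m\,\Theta\big(y/(\gamma\sqrt m)\big).$$
By (\ref{Th}), $\partial_mX=P(m):=p(y/(\gamma\sqrt m))\ge0$, and $-X''\le\gamma^{-2}P$. Since $p/\eta^2$ is nonincreasing, $mP(m)$ is nondecreasing in $m$. So for $m\ge m_n$,
$$X(m+1)-X(m)\ge\frac m{m+1}P(m)\ge\gamma^{-2}P(m)\ge-X''(m).$$
For $j\le n$ we have $m_j+1\le m_{j-1}$, and therefore
$$X(m_j)=K\big[X(m_j)-X''(m_j)\big]\le KX(m_{j-1}).$$
Also $X(m_j)\le m_j$ and $X(m_0)\le m_0=U_0$. By (\ref{obs}) and induction, $X(m_n)\le U_n$. Thus $U_n=m_n$ at $y=\gamma\eta_0\sqrt{m_n}$, which means $s_n\le\eta_0\sqrt{m_n+1}$.

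Inserting this in (\ref{mass}) gives (\ref{L}). It also gives
\begin{equation}\label{mx}
m_{L-x}=x+O(\sqrt x)\qquad(1\le x\le L)
\end{equation}
with an absolute constant. The upper half of (\ref{par}) follows.

\emph{Step 5: lower bound on the width.} Fix $\nu\in(0,1)$ and let $x_*=L-n$. Now put $\gamma^{-2}=2^\nu(1+2\nu)$ and
$$Y(x)=A(x)\,x\,\Theta\big(y/(\gamma\sqrt x)\big),\qquad A(x)=(1+\nu)(x/x_*)^\nu .$$
We have $\partial_xY=A(p+\nu\Theta)\le(1+2\nu)Ap$. On $[x,x+1]$ the factor $A$ grows by at most $2^\nu$, and $p$ does not increase. Hence for $y<\gamma\eta_0\sqrt x$,
$$Y(x+1)-Y(x)\le\gamma^{-2}A(x)\,p\big(y/(\gamma\sqrt x)\big)=-Y''(x).$$
For $y>\gamma\eta_0\sqrt x$ and $x\ge x_*$ we have $Y(x)-Y''(x)=A(x)x\ge(1+\nu)x$. By (\ref{mx}) this is at least $m_{L-x-1}$ once $x_*$ is large. In both regions, then, $U_{L-x-1}\le Y(x+1)$ implies $U_{L-x-1}\le Y(x)-Y''(x)$. Applying $K$ and (\ref{obs}), it implies $U_{L-x}\le Y(x)$.

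We start this induction at $x_1=\lfloor L/2\rfloor$, in row $j=L-x_1\ge x_1$. The Fourier transform of the kernel is $(1+\zeta^2)^{-1}$, so
$$u_j\le K^ju_0\le\frac V{2\pi}\int\frac{d\zeta}{1+j\zeta^2}=\frac V{2\sqrt j},
\qquad U_j\le\frac V2\min(1,y/\sqrt j).$$
The concavity of $\Theta$ and $\gamma\eta_0<2$ give $Y(x_1)\ge\frac12A(x_1)x_1\min(1,y/\sqrt j)$. In the limit considered, $V/x_1\to4$ and $A(x_1)\to\infty$. So eventually $U_j\le Y(x_1)$, and hence $U_n\le Y(x_*)$. At $y=s_n$ this yields
$$x_*\le m_n\le(1+\nu)\,x_*\,\Theta\big(s_n/(\gamma\sqrt{x_*})\big).$$
Thus $\liminf s_n/\sqrt{x_*}\ge\gamma\,\Theta^{-1}(1/(1+\nu))$, which tends to $\eta_0$ as $\nu\to0$. $\square$

\lead{Proof of the Corollary.}
Let $\bar s=\max s_n$ for a single source. Each application of $K$ adds $2$ to the mean square of $y$. By (\ref{mass}), the second moment of the whole deposit is therefore
$$\sum_n\int_{\mathbb R}y^2(I_n-u_n)\,dy=4\sum_{n=0}^Lm_n\ge2L^2 .$$
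The deposit has total amount $V$ and is proportional to $e^{-|y|}$ beyond $\bar s$, so this moment is at most $V(\bar s+2)^2$. With (\ref{L}) we get $\bar s\ge(1-o(1))\sqrt{V/2}$. For $\theta=\infty$ the recursion preserves the pointwise order, so the orbit of the array lies above that of a single source. It is transverse if $\bar s>W$, which gives the upper bound.

Next let $V=\beta W^2$ with $\beta<2/\eta_0^2$. Let $\tilde u_n$ be the single-source orbit with the threshold $1$ replaced by $\omega<1$. For $\omega$ close to $1$ and large $W$, Theorem 2 and rescaling show that it stays in $|y|\le(1-\kappa)W$ and has at most $V/2\omega$ open rows. Its copies at the other sources add at most $R=2Ve^{-\kappa W}$ to the inflow on $|y|\le W$.

Put $\rho=1+R/\omega$. If $u_{n-1}\le\rho^{n-1}\tilde u_{n-1}$ on $|y|\le W$, then $I_n\le\rho^n\max(\tilde I_n,\omega)$ there. So $u_n\le\rho^n\tilde u_n$, provided that $\rho^n\omega\le1$. Since $VR\to0$, this proviso holds for all $n\le V/2\omega+1$ when $W$ is large. Hence some $u_n$ vanishes, and $V<V_c$. $\square$

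\head{DISCUSSION}

The phase diagram is collected below.
\begin{center}
\begin{tabular}{lll}
\hline
wind force & sand supply & outcome\\
\hline
$\theta\le1$ & any & no dune\\
$\theta>1$ & $V\le V_0$ & no dune\\
$1<\theta\le\theta_c$ & $V>V_0$ & parabolic, elongate as $V\to\infty$\\
$\theta>\theta_c$ & $V_0<V<V_c$ & parabolic\\
$\theta>\theta_c$ & $V>V_c$ & transverse\\
\hline
\end{tabular}
\end{center}
These are the regimes simulated in \cite{NT}. A weak wind makes no dune at any supply, transverse dunes need both a strong wind and a large supply, and the arms lengthen with the wind. Here the first boundary and the critical wind are explicit, and the transition between parabolic and transverse dunes is sharp. It occurs where the two roots of (\ref{width}) meet, and this is the origin of the exponent $1/2$ in (\ref{sing}).

The theorems also give laws for the shape. For a single source at finite $\theta$, the arms are parallel at a separation $2b\sqrt{\theta^2-1}\arccos(1/\theta)$, and $L\sim\ln V/|\ln(1-\theta^{-2})|$. Without regrowth the length is instead asymptotic to the volume of sand divided by $2b\delta$. A similar balance, with a constant loss along the dune, was found in simulations of linear dunes \cite{Ro}. At a distance $d$ from the tip, with $\ell\ll d\ll\ell L$, the crests then follow the parabola
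$$y^2\simeq3.416\,(b^2/\ell)\,d .$$
Its coefficient involves neither the supply, the plants nor the flux law. By the Proposition, the length $V/2$ and the lower bound of the Corollary remain valid limits for any growth rate and any flux law.

Several things are not established. Firstly, the theorems concern the model defined here, and not the lattice of \cite{NT} or the equations of \cite{DH}. Creep and the angle of repose are absent, the sources are points, the closed forms use the exponential kernel, and for $g>0$ the migration law III is assumed. The moving dune is one row long, so barchans are not resolved. In particular, (\ref{crit}) describes the merging of neighbouring dunes and does not derive the value $0.5$ of \cite{DH}. Secondly, $V_c$ is estimated only near $\theta_c$ and at $\theta=\infty$, and the parabola (\ref{par}) is proved only for $\theta=\infty$. Thirdly, the dunes here become longer with supply, whereas in \cite{NT} the most slender ones appeared at a rather small supply.

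Within these limits, the competition between burial and plant growth is enough to produce the regimes of \cite{NT}, with boundaries and shape laws that can be compared with detailed simulations and with field data.

\begin{thebibliography}{99}

\bibitem{Hack} Hack, J.T., 1941, Dunes of the western Navajo Country: Geographical Review, v.31, p.240--263.

\bibitem{Py} Pye, K., 1982, Morphological development of coastal dunes in a humid tropical environment, Cape Bedford and Cape Flattery, North Queensland: Geografiska Annaler, v.64A, p.213--227.

\bibitem{NT} Nishimori, H., and Tanaka, H., 2001, A simple model for the formation of vegetated dunes: Earth Surface Processes and Landforms, v.26, p.1143--1150; arXiv:nlin/0007029.

\bibitem{BN} Baas, A.C.W., and Nield, J.M., 2007, Modelling vegetated dune landscapes: Geophysical Research Letters, v.34, L06405.

\bibitem{YB} Yan, N., and Baas, A.C.W., 2017, Environmental controls, morphodynamic processes, and ecogeomorphic interactions of barchan to parabolic dune transformations: Geomorphology, v.278, p.209--237.

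\bibitem{DH} Dur\'an, O., and Herrmann, H.J., 2006, Vegetation against dune mobility: Physical Review Letters, v.97, 188001.

\bibitem{Re} Reitz, M.D., Jerolmack, D.J., Ewing, R.C., and Martin, R.L., 2010, Barchan-parabolic dune pattern transition from vegetation stability threshold: Geophysical Research Letters, v.37, L19402.

\bibitem{BH} Barchyn, T.E., and Hugenholtz, C.H., 2012, A process-based hypothesis for the barchan-parabolic transformation and implications for dune activity modelling: Earth Surface Processes and Landforms, v.37, p.1456--1462.

\bibitem{Al} Alkalla, J., Narteau, C., Rozier, O., Courrech du Pont, S., and V\'erit\'e, J., 2024, Steady-state dune shapes through the barchan-parabolic transition: EGU General Assembly, EGU24-11459.

\bibitem{Ca} de Castro, F., 1995, Computer simulation of the dynamics of a dune system: Ecological Modelling, v.78, p.205--217.

\bibitem{Ba} Bagnold, R.A., 1941, The Physics of Blown Sand and Desert Dunes: London, Methuen.

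\bibitem{Dh} Dhar, D., 1990, Self-organized critical state of sandpile automaton models: Physical Review Letters, v.64, p.1613--1616.

\bibitem{Ka} Karlin, S., 1968, Total Positivity: Stanford, Stanford University Press.

\bibitem{HH} Hilhorst, D., and Hulshof, J., 1994, A free boundary focusing problem: Proceedings of the American Mathematical Society, v.121, p.1193--1202.

\bibitem{CV} Caffarelli, L.A., and V\'azquez, J.L., 1995, A free-boundary problem for the heat equation arising in flame propagation: Transactions of the American Mathematical Society, v.347, p.411--441.

\bibitem{CD} Carinci, G., De Masi, A., Giardin\`a, C., and Presutti, E., 2016, Free Boundary Problems in PDEs and Particle Systems: Cham, Springer.

\bibitem{Ro} Rozier, O., Narteau, C., Gadal, C., Claudin, P., and Courrech du Pont, S., 2019, Elongation and stability of a linear dune: Geophysical Research Letters, v.46, doi:10.1029/2019GL085147.

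\end{thebibliography}
\end{document}
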